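\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hM}{\widehat M}
\newcommand{\hT}{\widehat T}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{EXACT SPECTRAL ERROR AND TRACY--WIDOM LIMITS\\ FOR NONPARAMETRIC ESTIMATES\\ OF LARGE CORRELATION MATRICES}
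\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the largest eigenvalue and the spectral error of the Kendall's tau and Spearman's rho matrices, and of their sine transformations, in a Gaussian copula model with dimension proportional to the sample size. The latent correlation matrix is arbitrary apart from bounds on its eigenvalues. Both quantities have explicit deterministic equivalents. The spectral error of the sine-transformed estimators is asymptotically between $1$ and $\pi/3$ times that of the unobservable sample covariance matrix, and the factor $\pi/3$ is attained. Under the usual regularity condition on the spectral edge, the largest eigenvalue and the spectral error both have Tracy--Widom fluctuations. For these matrices such limits were known only when the variables are independent. As applications we obtain an asymptotically exact test of a given correlation structure and the detection threshold of rank-based principal component analysis.
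\end{abstract}

\noindent\textit{MSC subject classifications.} Primary 62H12, 60B20; secondary 62G20.\\
\textit{Keywords.} Correlation matrix, Gaussian copula, high dimension, Hoeffding decomposition, Kendall's tau, Spearman's rho, spectral norm, Tracy--Widom law.

\section{Introduction}

Let $x_1,\ldots,x_n$ be independent $N(0,\Sigma)$ vectors in $\R^d$, where $\Sigma$ is a correlation matrix. Suppose that only the values $f_j(x_{ij})$ are recorded, for unknown strictly increasing functions $f_1,\ldots,f_d$. This is the Gaussian copula, or nonparanormal, model. With access to the $x_i$ one would estimate $\Sigma$ by the oracle $\tS=n^{-1}\sum_i x_ix_i^T$. Without it, the standard estimators are the sine transformations $\hS^\tau$ and $\hS^\rho$ of the Kendall's tau matrix $\hT$ and the Spearman's rho matrix $\hR$. We study the extreme eigenvalues of these matrices, and of their errors, when $d$ and $n$ are of the same order.

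\citet{MZ} proved that both estimators satisfy, in the spectral norm,
\begin{equation}\label{eq:MZ}
\E\|\hS-\Sigma\|\le C\|\Sigma\|\big(\sqrt{d/n}+d/n\big),
\end{equation}
which matches the classical bound for the oracle. Related bounds for elliptical copulas are due to \citet{HL}, \citet{WZ} and \citet{BK}. When $d\asymp n$, a bound like \eqref{eq:MZ} does not say how much is lost by using ranks, and it cannot calibrate a test. Mitra and Zhang pointed out that a full account would require a distribution theory, which they regarded as out of reach.

For the oracle much of that theory exists. Its largest eigenvalue obeys the Tracy--Widom law whenever the upper edge of the spectrum is regular \citep{EK,LS,KY,FJ}, and the exact size of its spectral error was found by \citet{Han}; see also \citet{BCSH}. Recently \citet{FMPW} proved local laws, and \citet{CL} the Tracy--Widom law, for sample covariance matrices of independent vectors whose quadratic forms concentrate.

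Rank correlation matrices are not of that form, because ranking makes the observations dependent. Their fine spectral theory has been developed for $\Sigma=I$. There \citet{BZ} and \citet{BLR} identified the limiting spectral distributions, and \citet{Bao1,Bao2} proved Tracy--Widom limits for $\hT$ and $\hR$. For general $\Sigma$, the limiting spectral distributions were obtained by \citet{LWW} and \citet{WW}. These do not locate the extreme eigenvalues. \citet{QLY} found a phase transition for Spearman's matrix in factor models, and listed the extreme eigenvalues under dependence among the open problems.

We treat the largest eigenvalue for every $\Sigma$ whose eigenvalues are bounded away from zero and infinity. No sparsity or decay of correlations is assumed. Theorem~\ref{th:1} gives explicit deterministic equivalents for the largest eigenvalue and the spectral error of all four matrices. It implies
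\begin{equation}\label{eq:ratio}
1-o_P(1)\ \le\ \frac{\|\hS-\Sigma\|}{\|\tS-\Sigma\|}\ \le\ \frac{\pi}{3}+o_P(1),\qquad \hS\in\{\hS^\tau,\hS^\rho\}.
\end{equation}
Thus these estimators lose less than $4.8\%$ to the oracle in the spectral norm. Theorem~\ref{th:2}, the main result, shows that at a regular edge the largest eigenvalue and the spectral error fluctuate on the scale $n^{-2/3}$ according to the Tracy--Widom law.

The starting point is the observation of \citet{MZ} that the leading part of each error matrix is a centered sample covariance matrix of the scores $2\Phi(x_{ij})-1$. After a rank-one term is set aside, the remainder is of order $n^{-1/2}$ in norm. This is negligible for Theorem~\ref{th:1} but much larger than the scale of Theorem~\ref{th:2}. We show that the remainder does not affect the limit, essentially for two reasons: each of its entries involves only two variables, and each observation has a small influence on it. The main tool is Lemma~\ref{lm:local}, an inequality for possibly discontinuous matrix functions of a correlated Gaussian vector. The argument needs no optimal local law for the rank matrices, and the only local law it quotes concerns Wishart matrices.

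Section~\ref{sec:2} sets up the model and the centering and scaling constants. Section~\ref{sec:3} gives the exact spectral error and Section~\ref{sec:4} the Tracy--Widom limits. Section~\ref{sec:5} contains two applications. The lemmas are proved in the Appendix.

\section{Background \& Preliminary Results}\label{sec:2}

\subsection{Data Model and Notation}
The dimension $d$ and the matrix $\Sigma$ depend on $n$. We assume throughout that, for a fixed $K$,
\begin{equation}\label{eq:ass}
K^{-1}\le d/n\le K,\qquad K^{-1}I\preceq\Sigma\preceq KI .
\end{equation}
Positive constants $c,C$ may depend on $K$ and on other fixed parameters, and $n$ is always large. We write $|u|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\lambda_1$ for the largest eigenvalue. The entrywise product is denoted by $\circ$. Scalar functions act entrywise on vectors.

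An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-p})$ for every $p$. We write $\xi\prec a$ or $\xi=O_\prec(a)$ if $\|\xi\|_p\le C_{p,\delta}\,n^{\delta}a$ for all $p\ge1$ and $\delta>0$, uniformly in any indices. For matrices, $O_\prec$ refers to the spectral norm. If $|\xi|/a$ is bounded by a power of $n$, then $\xi\prec a$ is equivalent to $|\xi|\le n^\delta a$ w.h.p.\ for every $\delta>0$.

\subsection{Nonparametric Estimation of Correlation Matrix}
The sign vectors $s_{ik}=\sgn(x_i-x_k)$ are observable. In terms of them,
\begin{equation}\label{eq:def}
\hT=\frac{1}{n(n-1)}\sum_{i,k}s_{ik}s_{ik}^T,\qquad
\hR=\frac{3}{n(n^2-1)}\sum_i\Big(\sum_k s_{ik}\Big)\Big(\sum_k s_{ik}\Big)^T .
\end{equation}
The population versions and the estimators of $\Sigma$ are, entrywise,
\[
T=\tfrac2\pi\arcsin\Sigma,\qquad R=\tfrac6\pi\arcsin(\Sigma/2),\qquad
\hS^\tau=\sin\big(\tfrac\pi2\hT\big),\qquad \hS^\rho=2\sin\big(\tfrac\pi6\hR\big).
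\]
Let $h=2\Phi-1$ and $y_i=h(x_i)$. These scores are symmetrically distributed, with covariance matrix
\[
Q=\E y_iy_i^T=R/3 .
\]
We treat the four estimators together by letting $(\hM,M,\alpha)$ stand for any of
\begin{equation}\label{eq:four}
(\hT,T,2),\qquad(\hR,R,3),\qquad(\hS^\tau,\Sigma,\pi),\qquad(\hS^\rho,\Sigma,\pi).
\end{equation}

\subsection{Centering and Scaling Constants}
For a symmetric $A$ and a positive definite $V$, put
\[
\varphi(z,b)=\frac1b+\frac1n\tr V(z-A-bV)^{-1},\qquad b>0,\quad z>\lambda_1(A+bV),
\]
and
\begin{equation}\label{eq:mu}
\mu=\mu(A,V)=\min\{z:\ \varphi(z,b)\le1\text{ for some }b\}.
\end{equation}
For each $b>1$ the equation $\varphi(z,b)=1$ has one root $z(b)$, which is continuous in $b$ and tends to infinity as $b\downarrow1$ or $b\to\infty$. So the minimum is attained, at some $b=b_*$. This $b_*$ is the unique minimizer of the strictly convex function $\varphi(\mu,\cdot)$. Define
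\begin{equation}\label{eq:sigma}
\Pi=(\mu-A-b_*V)^{-1},\qquad
\sigma=\sigma(A,V)=\frac{\{b_*^{-3}+n^{-1}\tr(V\Pi)^3\}^{1/3}}{n^{-1}\tr V\Pi^2}.
\end{equation}
Both $\mu$ and $\sigma$ are homogeneous of degree one in $(A,V)$. In what follows $\|A\|$, $\|V\|$ and $\|V^{-1}\|$ are bounded. Then $\mu\le z(2)\le C$, and hence
\begin{equation}\label{eq:bstar}
1<b_*\le C,\qquad n^{-1}\tr V\Pi=1-1/b_*,\qquad cI\preceq\mu-A\preceq CI .
\end{equation}
We call $(A,V)$ \emph{regular} if $\|\Pi\|$ stays bounded as $n\to\infty$. For $A=0$ this is the condition of \citet{EK} for Wishart matrices.

Substituting $b=1+s$ and $z=s\lambda$ shows that $\cE(V):=\mu(-V,V)$ is given by
\begin{equation}\label{eq:E}
\cE(V)=\min_{\lambda>\|V\|}\frac\lambda2\Big(m_V(\lambda)+\sqrt{m_V(\lambda)^2+4m_V(\lambda)}\Big),
\qquad m_V(\lambda)=\frac1n\tr V(\lambda-V)^{-1}.
\end{equation}
For example, $\cE(I)=2\sqrt{d/n}+d/n$. In general $\cE(V)\ge n^{-1}\tr V$, since $\lambda m_V(\lambda)\ge n^{-1}\tr V$.

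\begin{proposition}\label{prop:1}
(i) The eigenvalues of $T$ and $R$ lie in $[1/K,K]$. If $\Var F_j(x_{1j})\le s^2$ for all $j$, then the covariance matrix of $(F_j(x_{1j}))_{j\le d}$ has norm at most $Ks^2$.\\
(ii) $\cE(\Sigma)\le\cE(\pi Q)\le(\pi/3)\,\cE(\Sigma)$.
\end{proposition}

\begin{proof}
Entrywise multiplication by a correlation matrix preserves positivity, the identity and the trace. Hence $K^{-1}I\preceq\Sigma^{\circ k}\preceq KI$ for $k\ge1$. The arcsine series writes $T$ and $R$ as convex combinations of these powers. By Hermite expansion, the covariance matrix in (i) equals $\sum_{k\ge1}\Lambda_k\Sigma^{\circ k}\Lambda_k$ with $\Lambda_k$ diagonal and $\sum_k\Lambda_k^2\preceq s^2I$. This proves (i).

The same series gives $\pi Q=(\pi/3)R\succeq\Sigma$, so $m_{\pi Q}\ge m_\Sigma$. It also gives $R=\Sigma\circ\Gamma$ for a correlation matrix $\Gamma$. The eigenvalues of $R$ are therefore a doubly stochastic transform of those of $\Sigma$, and $m_R(\lambda)\le m_\Sigma(\lambda)$ for $\lambda>\|\Sigma\|$ by convexity. Now (ii) follows from \eqref{eq:E} and homogeneity.
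\end{proof}

\section{Exact Spectrum Error}\label{sec:3}

The Hoeffding decomposition of the sign vector is $s_{ik}=y_i-y_k+\psi_{ik}$. Here $\psi_{ik}=-\psi_{ki}$ has bounded entries and has mean zero given either $x_i$ or $x_k$. Put
\begin{equation}\label{eq:SU}
S=\frac1n\sum_iy_iy_i^T,\qquad \bar y=\frac1n\sum_iy_i,\qquad
U_m=\frac1{n^2}\sum_{k\le m}\sum_{i\le n}\big(y_i\psi_{ik}^T+\psi_{ik}y_i^T\big).
\end{equation}
We will show that in each of the four cases
\begin{equation}\label{eq:dec}
\hM-M=\alpha\big(S-Q-\bar y\bar y^T+U_n+B\big)+O_\prec(n^{-1}),
\end{equation}
where $U_n$ and $B$ are $O_\prec(n^{-1/2})$. To first order, then, the error behaves like that of a sample covariance matrix with population covariance $\alpha Q$. For $\hS^\tau$ and $\hS^\rho$ this covariance is $2\arcsin(\Sigma/2)$.

\begin{theorem}\label{th:1}
Assume \eqref{eq:ass} and let $(\hM,M,\alpha)$ be as in \eqref{eq:four}. For every deterministic symmetric $N$ with $\|N\|\le K$,
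\begin{equation}\label{eq:th1a}
\lambda_1(\hM-M+N)=\mu(N-\alpha Q,\alpha Q)+o_P(1).
\end{equation}
Moreover, $\|\hM-M\|=\lambda_1(\hM-M)$ with probability tending to one, and
\begin{equation}\label{eq:th1b}
\|\hM-M\|=\cE(\alpha Q)+o_P(1),\qquad \|\tS-\Sigma\|=\cE(\Sigma)+o_P(1).
\end{equation}
\end{theorem}

The choice $N=M$ gives the largest eigenvalue of $\hM$ itself. Combining \eqref{eq:th1b} with Proposition~\ref{prop:1} gives the comparison with the oracle.

\begin{corollary}\label{cor:1}
Under \eqref{eq:ass}, both $\hS^\tau$ and $\hS^\rho$ satisfy \eqref{eq:ratio}. For $\Sigma=I$ the ratio converges in probability to $\pi/3$.
\end{corollary}

\begin{remark}
Theorem~\ref{th:1} needs no regularity, so it covers spiked models on both sides of the phase transition. The statement about $\tS$ is known in other forms \citep{Han,BCSH} and is included for comparison.
\end{remark}

The proof rests on three lemmas. Let $X$ be the $n\times d$ matrix with rows $x_i^T$. Call a symmetric matrix $B=B(X)$ with entries bounded by a constant \emph{stable} if
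\begin{itemize}
\item[(a)] $B_{jl}$ is a function of columns $j$ and $l$ of $X$ only, and $\E B=0$;
\item[(b)] replacing any one row of $X$ by an independent copy changes $B$ by $O_\prec(n^{-1})$.
\end{itemize}

\begin{lemma}\label{lm:dec}
In each of the cases \eqref{eq:four}, the expansion \eqref{eq:dec} holds with a stable $B$. With $B_m=\E[B\mid x_1,\ldots,x_m]$,
\[
\|U_m\|+\|B_m\|\prec n^{-1/2},\qquad \|U_m-U_{m-1}\|+\|B_m-B_{m-1}\|\prec n^{-1}.
\]
\end{lemma}

The next lemma adapts the barrier method of \citet{BSS}, in the random form of \citet{SV} and \citet{CT}, to an arbitrary starting matrix.

\begin{lemma}\label{lm:barrier}
Let $\xi_1,\ldots,\xi_n$ be iid vectors with $\E\xi_1\xi_1^T=I$ and $\xi_1^TP\xi_1-\tr P\prec\|P\|_F$ uniformly in $P$. Let $N$ be deterministic and symmetric, $u>\lambda_1(N)$, $q=n^{-1}\tr(u-N)^{-1}$ and $\theta\in\{1,-1\}$. If $q\le C$ and $1-\theta q\ge c$, then
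\[
\lambda_1\Big(N+\frac\theta n\sum_i\xi_i\xi_i^T\Big)\le u+\frac{\theta}{1-\theta q}+o_P(1).
\]
\end{lemma}

\begin{lemma}\label{lm:first}
For deterministic symmetric $A$ with $\|A\|\le C$,
\[
\lambda_1(A+S)=\mu(A,Q)+o_P(1),\qquad
\lambda_1(Q-S+\bar y\bar y^T)\le\cE(Q)-n^{-1}\tr Q+o_P(1).
\]
The same holds with $(y_i,Q)$ replaced by $(x_i,\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $A=N/\alpha-Q$. By Lemma~\ref{lm:dec},
\[
\hM-M+N=\alpha(A+S-\bar y\bar y^T)+O_\prec(n^{-1/2}).
\]
Multiplying the $y_i$ by independent random signs changes neither $S$ nor their joint law. Hence
\begin{equation}\label{eq:sym}
\E[\bar y\bar y^T\mid S]=S/n .
\end{equation}
If $a$ is a leading unit eigenvector of $A+S$, chosen as a function of $S$, it follows that $(a^T\bar y)^2=o_P(1)$. So subtracting $\bar y\bar y^T$ changes $\lambda_1(A+S)$ by $o_P(1)$, and Lemma~\ref{lm:first} gives \eqref{eq:th1a}. The second part of that lemma gives $\lambda_1(M-\hM)\le\cE(\alpha Q)-c+o_P(1)$. Together with \eqref{eq:th1a} for $N=0$, this proves the claims about $\|\hM-M\|$. For the oracle, apply Lemma~\ref{lm:first} to the $x_i$.
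\end{proof}

\section{Tracy--Widom Limits}\label{sec:4}

Let $F_1$ be the Tracy--Widom distribution function of the Gaussian orthogonal ensemble.

\begin{theorem}\label{th:2}
Assume \eqref{eq:ass}. Let $(\hM,M,\alpha)$ be as in \eqref{eq:four}, and let $N$ be deterministic and symmetric with $\|N\|\le K$. Suppose that $(N-\alpha Q,\alpha Q)$ is regular, and let $\mu,\sigma$ be its constants \eqref{eq:mu} and \eqref{eq:sigma}. Then for every $s\in\R$,
\[
\Prob\big\{\lambda_1(\hM-M+N)\le\mu+s\sigma n^{-2/3}\big\}\to F_1(s).
\]
\end{theorem}

Taking $N=M$, and then $N=0$ with Theorem~\ref{th:1}, gives the following.

\begin{corollary}\label{cor:2}
Each of
\[
\frac{n^{2/3}\{\lambda_1(\hM)-\mu(M-\alpha Q,\alpha Q)\}}{\sigma(M-\alpha Q,\alpha Q)}
\qquad\text{and}\qquad
\frac{n^{2/3}\{\|\hM-M\|-\cE(\alpha Q)\}}{\sigma(-\alpha Q,\alpha Q)}
\]
converges in distribution to $F_1$, provided the pair in its denominator is regular.
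\end{corollary}

\begin{remark}
For $\Sigma=I$ and $\gamma=d/n$, the constants for $\lambda_1(\hM)$ are
\[
\mu=1-\tfrac\alpha3+\tfrac\alpha3(1+\sqrt\gamma)^2,\qquad \sigma=\tfrac\alpha3(1+\sqrt\gamma)^{4/3}\gamma^{-1/6}.
\]
The cases $\alpha=2$ and $\alpha=3$ are the limits of \citet{Bao1,Bao2}.
\end{remark}

\begin{remark}\label{rm:reg}
Regularity excludes critical and supercritical spikes, for which the limit $F_1$ already fails for Wishart matrices. It is often easy to check. The equation $\partial_b\varphi(\mu,b_*)=0$ reads $\tr(V\Pi)^2=n/b_*^2$, so $\tr\Pi^2\le Cn$. Hence $(A,V)$ is regular if the ordered eigenvalues of $A+b_*V$ satisfy $\lambda_1-\lambda_j\le Cj/d$ for all $j$. For both pairs in Corollary~\ref{cor:2}, this holds when $\Sigma$ consists of copies of one diagonal block of fixed size. It also holds when $\Sigma$ is Toeplitz with $\sum_kk|\Sigma_{1,1+k}|\le C$. In that case $A+b_*V$ is Toeplitz with a Lipschitz symbol, and one applies the Courant--Fischer formula to $j$ disjoint sine windows modulated at the frequency where the symbol is largest.
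\end{remark}

For the proof, put $A=N/\alpha-Q$. By homogeneity we may let $\mu,\sigma,b_*,\Pi$ refer to the regular pair $(A,Q)$ from now on. Let $w_1,\ldots,w_n$ be iid $N(0,Q)$, independent of $X$, and let $W=n^{-1}\sum_iw_iw_i^T$. Generic copies of $x_i,y_i,w_i$ are written $x$, $y=h(x)$ and $w$. We pass from $A+S+U_n+B$ to $A+S$, and then to $A+W$, one observation at a time. Replacement of whole observations at the edge goes back to \citet{PY}. The second passage overlaps with the theorem of \citet{CL}. It is included because it follows quickly from the estimates needed for the first.

Let $\cU$ be the set of columns of $I$, $\Sigma$ and $Q$. As in \citet{FMPW}, we measure vectors and matrices against such a set:
\[
|u|_*=\max_{a\in\cU}|a^Tu|,\qquad [P]=\max_{a,a'\in\cU}|a^TPa'| .
\]
For $0<\kappa\le1$ and real symmetric $S'$, define the complex symmetric matrix
\[
\cG(S')=\{(1+\mathrm{i}\kappa)(\mu-A)-S'\}^{-1}.
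\]
For real $a$ we have $\operatorname{Im}a^T\cG a=-\kappa(\cG a)^*(\mu-A)(\cG a)$. Since $\Pi$ is real, \eqref{eq:bstar} gives
\begin{equation}\label{eq:ward}
\|\cG\|\le C/\kappa,\qquad \max_{a\in\cU}|\cG a|^2\le C[\cG-\Pi]/\kappa,\qquad \|\cG\|_F^2\le Cn[\cG-\Pi]/\kappa .
\end{equation}

\begin{lemma}\label{lm:gauss}
For every $s$, $\Prob\{\lambda_1(A+W)\le\mu+s\sigma n^{-2/3}\}\to F_1(s)$. For $n^{-2/3}\le\kappa\le1$, $[\cG(W)-\Pi]\prec\sqrt\kappa$.
\end{lemma}

Call a bounded measurable $d\times d$ matrix function $D(x)$ \emph{local} if $D_{jl}$ depends only on the $j$th and $l$th coordinates of $x$. No smoothness is required.

\begin{lemma}\label{lm:local}
Let $D$ be local with $\E D=0$ and $\E\|D\|^2\le1$. For deterministic vectors $u,v$,
\begin{align}
\E|u^TDv|^2&\le C\big(|u|^2|v|_*^2+|u|_*^2|v|^2\big),\label{eq:loc1}\\
\big\|\E\{(u^Ty)(v^Ty)D\}\big\|&\prec|u|_*|v|_* .\label{eq:loc2}
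\end{align}
If $D$ is symmetric and $P,P'\succeq0$ are deterministic, then $\E(\tr PD)^2\prec[P]\tr P$ and
\begin{equation}\label{eq:loc3}
\E\tr(PDP'D)+\big|\E\{\tr(PD)\,y^TP'y\}\big|+\big|\E\,y^TPDP'y\big|\prec[P]\tr P'+[P']\tr P .
\end{equation}
\end{lemma}

Now fix a small $\eps>0$ and set
\[
\kappa=n^{-1/2+\eps},\qquad\eta=n^{-2/3-\eps}.
\]
We write $a\lesssim a'$ if $a\le Cn^{C_0\eps}a'$ with a numerical constant $C_0$. The next lemma controls the resolvent on the coarse scale $\kappa$, which exceeds the norm of $U_n+B$. Its proof is a form of the self-consistent comparison of \citet{KY}.

\begin{lemma}\label{lm:coarse}
Let $S'=n^{-1}\sum_iv_iv_i^T$, where the sum runs over $n$ or $n-1$ independent vectors, each distributed as $y$ or as $w$. Then $[\cG(S')-\Pi]\prec\sqrt\kappa$.
\end{lemma}

Control on the fine scale is built into the test function. Fix a smooth nonincreasing $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For real $z$ and symmetric $H$, let
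\begin{equation}\label{eq:Theta}
\Theta(H)=\chi\big(\eta^2\tr(z-H)^{-2}\big)\ \text{ if }\lambda_1(H)<z,\qquad\Theta(H)=0\ \text{ otherwise}.
\end{equation}
This function is smooth, and it is nonincreasing in the semidefinite order.

\begin{lemma}\label{lm:step}
Let $|z-\mu|\le\kappa$. Let $H^\circ,S^\circ$ be deterministic symmetric matrices with $\|H^\circ-A-S^\circ\|\le\kappa$ and $[\cG(S^\circ)-\Pi]\le n^{-1/4+\eps}$. Write $H_v=H^\circ+vv^T/n$.

(i) Let $D(x)$ be symmetric and local with $\E D=0$, and let $e(x)$ be a vector with $\|\E ee^T\|\le n^{-1+\eps}$. Suppose that $\|D\|+|e|\le n^2$ always, and that $n\|D\|+|e|\le n^\eps$ with probability at least $1-n^{-100}$. Then
\[
|\E\Theta(H_{y+e}+D)-\E\Theta(H_{y+e})|\lesssim n^{-25/24}.
\]

(ii) $|\E\Theta(H_y)-\E\Theta(H_w)|\lesssim n^{-25/24}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $H^{(m)}=A+S+U_m+B_m$ and $H=H^{(n)}$. Note that $H^{(0)}=A+S$.

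\emph{Step 1: comparison.} Fix $m$, and let $\E_m$ denote integration over $x_m$ with the other rows fixed. As a function of $x_m$,
\[
D=H^{(m)}-H^{(m-1)}=\frac1{n^2}\sum_{i\ne m}\big(y_i\psi_{im}^T+\psi_{im}y_i^T\big)+B_m-B_{m-1}
\]
is local with $\E_mD=0$. By Lemma~\ref{lm:dec}, $\|D\|\prec n^{-1}$. Let $e=n^{-1}\sum_{k<m}\psi_{mk}$. Given $x_m$, each coordinate of $ne$ is a sum of independent bounded centered variables, so $e_j\prec n^{-1/2}$ and $|e|\prec1$. Since $\E_me=0$, Proposition~\ref{prop:1} gives
\[
\|\E_mee^T\|\le K\max_j\E_me_j^2\prec n^{-1}.
\]
The only terms of $H^{(m-1)}$ that involve $x_m$ are $(y_my_m^T+y_me^T+ey_m^T)/n$. Therefore
\[
H^{(m-1)}=H^\circ+(y_m+e)(y_m+e)^T/n+D',\qquad D'=(\E_mee^T-ee^T)/n,
\]
where $H^\circ$ does not depend on $x_m$. The matrix $D'$ is local, centered and $O_\prec(n^{-1})$. With $S^\circ=S-y_my_m^T/n$, Lemma~\ref{lm:dec} gives $\|H^\circ-A-S^\circ\|\prec n^{-1/2}$, and Lemma~\ref{lm:coarse} applies to $S^\circ$.

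By Markov's inequality, the hypotheses of Lemma~\ref{lm:step}(i) thus hold conditionally on the other rows, w.h.p., for both $D'$ and $D'+D$. Subtracting the two conclusions gives
\[
|\E\Theta(H^{(m)})-\E\Theta(H^{(m-1)})|\lesssim n^{-25/24}.
\]
Next replace $y_1,\ldots,y_n$ in $A+S$ by $w_1,\ldots,w_n$ in turn, using Lemmas~\ref{lm:coarse} and \ref{lm:step}(ii). Summing the $2n$ errors, we get for all small $\eps$ and $|z-\mu|\le\kappa$
\begin{equation}\label{eq:comp}
\E\Theta(H)-\E\Theta(A+W)\to0 .
\end{equation}

\emph{Step 2: the law of $\lambda_1(H)$.} Regularity gives $c\le\sigma\le C$. Put $z_s=\mu+s\sigma n^{-2/3}$, write $\Theta_{s,\eps}$ for \eqref{eq:Theta} with $z=z_s$, and fix $\delta>0$. Let $\cG_0$ be $\cG(W)$ with $n^{-2/3}$ in place of $\kappa$. By Lemma~\ref{lm:gauss} and \eqref{eq:ward}, $\|\cG_0\|_F\prec n^{2/3}$. If $\lambda_1(A+W)\le z_{s-\delta}$, the resolvent identity gives $\|(z_s-A-W)^{-1}\|_F\le C\|\cG_0\|_F$. So $\Theta_{s,\eps}(A+W)=1$ with probability at least $F_1(s-\delta)-o(1)$. Also $\Theta_{s,\eps}$ vanishes unless $\lambda_1<z_s$. Letting $\delta\downarrow0$ and using \eqref{eq:comp},
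\begin{equation}\label{eq:ETheta}
\E\Theta_{s,\eps}(H)\to F_1(s)\quad\text{for all $s$ and all small $\eps$}.
\end{equation}
In particular, $\liminf\Prob\{\lambda_1(H)\le z_s\}\ge F_1(s)$.

For the converse take $t>s+\delta$. If $\lambda_1(H)\le z_s$ and $\Theta_{t,\eps/2}(H)>0$, then
\[
\|(z_{s+\delta}-H)^{-1}\|_F\le\frac{t-s}\delta\,\|(z_t-H)^{-1}\|_F\le Cn^{2/3+\eps/2},
\]
so $\Theta_{s+\delta,\eps}(H)=1$. By \eqref{eq:ETheta},
\[
\limsup\Prob\{\lambda_1(H)\le z_s\}\le F_1(s+\delta)+1-F_1(t).
\]
Letting $t\to\infty$ and $\delta\downarrow0$ shows that $\Prob\{\lambda_1(H)\le z_s\}\to F_1(s)$.

\emph{Step 3: the rank-one term.} By \eqref{eq:dec}, $\hM-M+N=\alpha(H-\bar y\bar y^T)+O_\prec(n^{-1})$. If $a$ is a leading unit eigenvector of $H$, then
\[
0\le\lambda_1(H)-\lambda_1(H-\bar y\bar y^T)\le(a^T\bar y)^2\le|\cG(S)^{-1}a|^2\,|\cG(S)\bar y|^2 .
\]
By Step 2 and Lemma~\ref{lm:dec}, $|\cG(S)^{-1}a|\le|\mu-\lambda_1(H)|+\|U_n+B\|+C\kappa=O_P(\kappa)$. By \eqref{eq:sym}, \eqref{eq:ward} and Lemmas~\ref{lm:first} and \ref{lm:coarse},
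\[
\E\big[|\cG(S)\bar y|^2\bigm|S\big]\le\|S\|\,\|\cG(S)\|_F^2/n=O_P(n^\eps\kappa^{-1/2}).
\]
The difference of the two eigenvalues is therefore $O_P(n^\eps\kappa^{3/2})=o_P(n^{-2/3})$.
\end{proof}

\section{Discussion}\label{sec:5}

We give two applications. Both hold for all marginal transformations, since ranks do not depend on them.

\subsection{Testing a Correlation Structure}
Consider the hypothesis $\Sigma=\Sigma_0$, where $\Sigma_0$ satisfies \eqref{eq:ass}. Let $V_0=2\arcsin(\Sigma_0/2)$ entrywise, and suppose that $(-V_0,V_0)$ is regular. By Remark~\ref{rm:reg}, this includes the autoregressive matrix $(r^{|j-l|})$ for fixed $|r|<1$. With $\hS=\hS^\tau$ or $\hS^\rho$, reject when
\[
\|\hS-\Sigma_0\|>\cE(V_0)+n^{-2/3}\sigma(-V_0,V_0)\,F_1^{-1}(1-\beta).
\]
By Corollary~\ref{cor:2} the level tends to $\beta$. The critical value requires only the eigenvalues of $V_0$ and the scalar minimization \eqref{eq:E}. By Theorem~\ref{th:1} with $N=\Sigma-\Sigma_0$, the power tends to one against alternatives that satisfy \eqref{eq:ass} and $\mu(\Sigma-\Sigma_0-\pi Q,\pi Q)\ge\cE(V_0)+c$.

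\subsection{Principal Component Analysis}
Suppose that $d/n\to\gamma$ and $\Sigma_{jl}=\theta u_ju_l$ for $j\ne l$, where $\theta>0$ is fixed, $|u|=1$ and $\max_j|u_j|\to0$. The arcsine series gives, in the spectral norm,
\[
R=I+(3\theta/\pi)uu^T+o(1),\qquad M-\alpha Q=(1-\alpha/3)I+o(1)
\]
in all four cases. Let $\Lambda(t)=(1+\sqrt\gamma)^2$ for $t\le\sqrt\gamma$ and $\Lambda(t)=(1+t)(1+\gamma/t)$ for $t>\sqrt\gamma$. The oracle satisfies $\lambda_1(\tS)\to\Lambda(\theta)$ \citep{BS}. Evaluating \eqref{eq:mu} in Theorem~\ref{th:1} gives
\[
\lambda_1(\hM)\to1-\frac\alpha3+\frac\alpha3\,\Lambda\Big(\frac{3\theta}\pi\Big)\quad\text{in probability}.
\]
All four matrices therefore show an outlier exactly when $\theta>(\pi/3)\sqrt\gamma$; compare \citet{QLY} for Spearman's matrix. They need $\pi^2/9$ times as many observations as the oracle, in agreement with the classical Pitman efficiency $9/\pi^2$ of these rank correlations. Below the threshold the edge is regular and Corollary~\ref{cor:2} applies.

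We have not treated the fluctuations at or above the threshold, the joint law of several eigenvalues, or ill-conditioned $\Sigma$.

\appendix
\section{Auxiliary Lemmas}

We use three standard inequalities.

(T1) For a Gaussian vector of any dimension whose covariance has norm at most $K$, and a locally Lipschitz $F$, we have $\|F-\E F\|_p\le C_p\|\,|\nabla F|\,\|_p$ \citep{Pisier}. Let $v$ be $x$, $y$, $w$ or $\sqrt t\,y+\sqrt{1-t}\,w$. Applying the inequality to linear and then to quadratic forms gives, for deterministic $P$,
\begin{equation}\label{eq:HW}
|Pv|\prec\|P\|_F,\qquad v^TPv-\E v^TPv\prec\|P\|_F .
\end{equation}

(T2) A sum of at most $n$ matrix martingale differences of dimension $O(n)$, each $O_\prec(a)$, is $O_\prec(a\sqrt n)$. This follows by taking $p$ large in $\|\sum_iD_i\|^2\le(p-1)\sum_i\|D_i\|^2$, which holds for the norm $(\E\tr|\cdot|^p)^{1/p}$ with $p\ge2$ \citep{RX}.

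(T3) For at most $n$ independent vectors in $\R^d$ with $|\xi_k|^2\le Cn$ and $\|\E\xi_k\xi_k^T\|\le C$, the matrix Chernoff bound gives $\|\sum_k\xi_k\xi_k^T\|\prec n$ \citep{Tropp}. In particular $\|S\|\prec1$. The bound $\|\tS\|\prec1$ is classical.

We also use Stein's identity. Let $g(t)=\int_0^1\E h'(st+\sqrt{1-s^2}\,\zeta)\,ds$ with $\zeta\sim N(0,1)$. Then $g$ is even, $g$ and $g'$ are bounded, and $tg(t)-g'(t)=h(t)$, as one checks on Hermite polynomials. Write $\partial F[\xi]$ for the derivative of $F$ in the direction $\xi$. For smooth $F$ with polynomially growing derivatives, Gaussian integration by parts gives
\begin{align}
\E\{(v^Ty)F(x)\}&=\E\,\partial F[\Sigma(v\circ g(x))],\label{eq:stein1}\\
\E\{yF(y)\}&=\E\{(Q+D_0)\nabla F(y)\},\qquad D_0=\diag(g(x))\,\Sigma\,\diag(h'(x))-Q.\label{eq:stein2}
\end{align}
The matrix $D_0$ is local and $\|D_0\|\le C$. Taking $F$ linear shows that $\E D_0=0$.

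\begin{proof}[Proof of Lemma \ref{lm:dec}]
Given $x_k$, the vectors $\psi_{ik}$, $i\ne k$, are independent and centered. By Proposition~\ref{prop:1}(i) and (T3),
\begin{equation}\label{eq:psi}
\Big\|\sum_i\psi_{ik}\psi_{ik}^T\Big\|\prec n .
\end{equation}
With $\|S\|\prec1$ and the Cauchy--Schwarz inequality, this gives $\|U_m-U_{m-1}\|\prec n^{-1}$.

Let $E_m$ be the $n\times d$ matrix with $i$th row $n^{-1}\sum_{k\le m}\psi_{ik}^T$. Its terms with $i<k$ form a martingale as $k$ increases, and those with $i>k$ form a martingale as $k$ decreases. The increments are $O_\prec(n^{-1/2})$ by \eqref{eq:psi}. So (T2) gives $\|E_m\|\prec1$, and
\[
\|U_m\|\le2n^{-1/2}\|S\|^{1/2}\|E_m\|\prec n^{-1/2}.
\]
For any stable $B$, Jensen's inequality gives $\|B_m-B_{m-1}\|\prec n^{-1}$, and (T2) gives $\|B_m\|\prec n^{-1/2}$.

Insert $s_{ik}=y_i-y_k+\psi_{ik}$ in \eqref{eq:def}. By antisymmetry of $\psi_{ik}$,
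\begin{align*}
(1-n^{-1})\hT&=2(S-\bar y\bar y^T+U_n)+\Psi,\qquad\Psi=n^{-2}\sum_{i,k}\psi_{ik}\psi_{ik}^T,\\
(1-n^{-2})\hR&=3(S-\bar y\bar y^T+U_n)+3E_n^TE_n/n .
\end{align*}
Here $\E\Psi=(1-n^{-1})(T-2Q)$, and $\Psi-\E\Psi$ is stable by \eqref{eq:psi}. Both right-hand sides are $O_\prec(1)$. This proves \eqref{eq:dec} with $B=(\Psi-\E\Psi)/2$ for $\hT$ and with $B=0$ for $\hR$.

For the sine transformations, let $(\Delta,r)$ be $(\hT-T,2)$ or $(\hR-R,3)$, and let $\Delta^0=S-Q$. Up to $O(n^{-1})$, $\Delta_{jl}$ is a centered U-statistic of order $r$ with a bounded kernel. Its first-order kernel is $h(x_{ij})h(x_{il})+O(|\Sigma_{jl}|)$ \citep[Lemmas 1 and 2]{MZ}. Indeed, the kernel equals this product when $\Sigma_{jl}=0$, and the bivariate normal laws with correlations $\Sigma_{jl}$ and $0$ are within $C|\Sigma_{jl}|$ in total variation. The degenerate terms are $O_\prec(n^{-1})$ by repeated use of (T2). Hence
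\begin{equation}\label{eq:entry}
|\Delta_{jl}|+|\Delta^0_{jl}|\prec n^{-1/2},\qquad|\Delta_{jl}-r\Delta^0_{jl}|\prec|\Sigma_{jl}|n^{-1/2}+n^{-1}.
\end{equation}
Let $J_{jl}$ be $1-\cos(\pi T_{jl}/2)$ or $1-\cos(\pi R_{jl}/6)$ respectively, so that $0\le J_{jl}\le\Sigma_{jl}^2$. Expand the sine to third order and use \eqref{eq:entry}. Bound the norm of each error by its largest absolute row sum, using $\sum_l\Sigma_{jl}^2\le K^2$ and $\sum_l|\Sigma_{jl}|\le K\sqrt d$. This gives, with numerical constants $c_2,c_3$,
\[
\hS-\Sigma=\frac\pi r(\Delta-J\circ\Delta)-c_2\,\Sigma\circ(\Delta^0)^{\circ2}-c_3(\Delta^0)^{\circ3}+O_\prec(n^{-1}).
\]
Replacing one row changes each entry of $\Delta$ by $O(n^{-1})$, and $J$ has bounded row sums. So $J\circ(\Delta-\E\Delta)$ is stable and can be absorbed in $B$, while $\|J\circ\E\Delta\|\le C/n$.

It remains to show that the two entrywise powers contribute $O_\prec(n^{-1})$. Write $n\Delta^0=\sum_iZ_i$ with $Z_i=y_iy_i^T-Q$. Entrywise multiplication by $Z_i$ at most doubles the spectral norm, and all partial sums of the $Z_i$ are $O_\prec(n)$. Two applications of (T2) to each sum give
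\[
\sum_{i<k}\Sigma\circ Z_i\circ Z_k=O_\prec(n),\qquad\sum_{i<k<m}Z_i\circ Z_k\circ Z_m=O_\prec(n^2).
\]
The terms with repeated indices are $\sum_i\Sigma\circ Z_i^{\circ2}=O(n)$ in the first case. In the second they are a linear combination of $\sum_kZ_k^{\circ2}\circ\sum_iZ_i$ and $\sum_iZ_i^{\circ3}$, both $O_\prec(n^2)$. Dividing by $n^2$ and $n^3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:barrier}]
We add the terms one at a time and move the barrier $u$, keeping the current resolvent $G=(u-N)^{-1}$ positive definite with nonincreasing trace. Before each addition, if $\|G\|>n^{3/4}$, increase $u$ by $n^{-3/4}$. This makes $\|G\|\le n^{3/4}$ and lowers $\tr G$ by at least $n^{3/4}/2$. It therefore happens at most $2qn^{1/4}$ times, and moves $u$ by $O(n^{-1/2})$ in total.

At each addition we thus have $q'=n^{-1}\tr G\le q$ and $\|G\|_F\le Cn^{7/8}$. Let $\xi$ be the new vector, $p=\xi^TG\xi/n$ and $\omega=|G\xi|^2/\|G\|_F^2$. Given the past, $p=q'+O_\prec(n^{-1/8})$, $\E\omega=1$ and $\omega\prec1$. W.h.p.\ $1-\theta p$ is bounded below by a positive constant. The new resolvent
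\[
G'=G+\frac{\theta\,G\xi\xi^TG}{n(1-\theta p)}
\]
is then positive definite, and
\[
\tr G'-\tr G=\frac{\theta\omega\|G\|_F^2}{n(1-\theta p)},\qquad\|G'-G\|_F\le C\omega n^{-1/8}\|G\|_F\le C\omega n^{3/4}.
\]
W.h.p., moving $u$ by $\delta$ with $|\delta|\le n^{-7/8}$ changes $\tr G'$ by $-\delta\|G\|_F^2\{1+O(n^{-1/9})\}$. So the trace is restored to $\tr G$ by a move
\[
\delta=\frac{\theta\omega}{n(1-\theta q')}+O(n^{-11/10})\le\frac{\theta\omega}{n(1-\theta q)}+O(n^{-11/10}).
\]
The inequality holds because $\theta/(1-\theta t)$ increases in $t$ for either sign. The $n$ values of $\omega$ average to $1+o_P(1)$, and the final barrier lies above the largest eigenvalue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:first}]
The proof is the same for the $x_i$ and the $y_i$. Apply Lemma~\ref{lm:barrier} with
\[
\xi_i=Q^{-1/2}y_i,\qquad N=Q^{-1/2}(A-\mu)Q^{-1/2},\qquad u=-b_*,\qquad\theta=1 .
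\]
By \eqref{eq:bstar}, $q=1-1/b_*$ and $u+1/(1-q)=0$. Hence $\lambda_1(A+S)\le\mu+o_P(1)$.

For the lower bound let $\bar\lambda=\E\lambda_1(A+S)$. Applying (T1) to $X$ gives $\lambda_1(A+S)-\bar\lambda\prec n^{-1/2}$, so $|\bar\lambda|\le C$. Fix $\delta>0$ and put $z=\bar\lambda+2\delta$. Let $G$ and $G_1$ be the Lipschitz function $t\mapsto1/\max(z-t,\delta)$ of the matrices $A+S$ and $A+S-y_1y_1^T/n$. W.h.p.\ they are the resolvents at $z$. In that case
\[
G=G_1+\beta G_1y_1y_1^TG_1/n,\qquad Gy_1=\beta G_1y_1,\qquad
\beta=\frac1{1-y_1^TG_1y_1/n}=1+\frac{y_1^TGy_1}n ,
\]
and $1\le\beta\le C$ w.h.p. Let $\bar G=\E G$, so that $cI\preceq\bar G\preceq I/\delta$, and let $q=n^{-1}\tr Q\bar G$. By (T1), $n^{-1}\tr QG-q\prec n^{-1}$. By \eqref{eq:HW}, $y_1^TG_1y_1/n-q\prec n^{-1/2}$. So $b=1/(1-q)$ is positive and bounded, and $|\beta-b|\le n^{-1/3}$ w.h.p. By exchangeability, uniformly in unit vectors $a,a'$,
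\[
a^T\E(GS)a'=\E\{(a^TGy_1)(y_1^Ta')\}=b\,a^T\bar GQa'+o(1).
\]
Since $G(z-A-S)=I$ w.h.p., we obtain $z-A-bQ=\bar G^{-1}+o(1)$ in norm. This matrix is positive definite, and $\varphi(z,b)=1/b+q+o(1)=1+o(1)$. Hence $\varphi(z+\delta,b)<1$ for large $n$, which gives $\mu\le\bar\lambda+3\delta$. This proves the first assertion.

For the second, let $\lambda$ attain the minimum in \eqref{eq:E} for $V=Q$, and put
\[
m=m_Q(\lambda),\qquad s=\tfrac12\big(\sqrt{m^2+4m}-m\big),\qquad t=s\lambda=\cE(Q)-\lambda m\le\cE(Q)-n^{-1}\tr Q .
\]
Then $s^2=m(1-s)$ and $m\le C$, so $1-s\ge c$. Apply Lemma~\ref{lm:barrier} in dimension $d+1$ with
\[
\xi_i=(Q^{-1/2}y_i,\,1),\qquad N=-\diag(tQ^{-1},1),\qquad u=-s,\qquad\theta=-1 .
\]
Here $q=m/s+O(n^{-1})=s/(1-s)+O(n^{-1})$, so the bound in that lemma is $-1+o_P(1)$. Thus
\[
\diag(tQ^{-1}-I,0)+n^{-1}\sum_i\xi_i\xi_i^T\succeq-o_P(1)I .
\]
Evaluate this at $(Q^{1/2}a,-\bar y^Ta)$ with $|a|=1$, noting that $|\bar y|=O_P(1)$. The result is $a^T(Q-S+\bar y\bar y^T)a\le t+o_P(1)$, uniformly in $a$.
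\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:gauss}]
We use the following known facts. Let $\Gamma$ be positive definite with $\|\Gamma\|$ and $\|\Gamma^{-1}\|$ bounded. Let $W_\Gamma$ be the sample covariance matrix of $n$ independent $N(0,\Gamma)$ vectors. Let $b_0$ minimize
\[
\varphi_\Gamma(b)=1/b+n^{-1}\tr\Gamma(I-b\Gamma)^{-1}
\]
over $0<b<1/\|\Gamma\|$, with minimum $E_+$, and suppose that $1-b_0\|\Gamma\|\ge c$. Then
\begin{equation}\label{eq:known1}
\frac{n^{2/3}\{\lambda_1(W_\Gamma)-E_+\}}{\{\varphi_\Gamma''(b_0)/2\}^{1/3}}\ \text{ converges in distribution to }F_1 ;
\end{equation}
see \citet{LS} or \citet[Theorems 2.7 and 2.9]{FJ}. Also, for $n^{-2/3}\le\kappa\le1$ and deterministic unit vectors $a,a'$,
\begin{equation}\label{eq:known2}
a^T\big\{(E_++\mathrm{i}\kappa-W_\Gamma)^{-1}-E_+^{-1}(I-b_0\Gamma)^{-1}\big\}a'\prec\sqrt\kappa .
\end{equation}
This is the anisotropic local law of \citet{KY} combined with the square-root behavior at a regular edge. Its entrywise form for diagonal $\Gamma$ follows from \citet[Proposition 3.3 and Theorem 3.5]{FJ}. For Gaussian data that form implies \eqref{eq:known2}, since the law of $W_\Gamma$ is then invariant under conjugation by random diagonal signs.

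Let $z=\mu+s\sigma n^{-2/3}$ and $\Gamma=(z-A)^{-1/2}Q(z-A)^{-1/2}$. Then
\[
\Prob\{\lambda_1(A+W)\le z\}=\Prob\{\lambda_1(W_\Gamma)\le1\},\qquad\varphi_\Gamma=\varphi(z,\cdot).
\]
By regularity, $\varphi$ has bounded derivatives in a fixed neighborhood of $(\mu,b_*)$, and $\partial_b^2\varphi\ge c$ there. Hence $b_0=b_*+O(n^{-2/3})$, $1-b_0\|\Gamma\|\ge c$, and
\[
E_+=1-(z-\mu)\,n^{-1}\tr Q\Pi^2+O(n^{-4/3}),\qquad
\tfrac12\varphi_\Gamma''(b_0)=b_*^{-3}+n^{-1}\tr(Q\Pi)^3+o(1).
\]
The first assertion follows from \eqref{eq:known1} and \eqref{eq:sigma}. For the second, take $z=\mu$, so that $E_+=1$, and conjugate \eqref{eq:known2} by $(\mu-A)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:local}]
Write $x=\tilde x+K^{-1/2}\zeta$ with independent $\tilde x\sim N(0,\Sigma-K^{-1}I)$ and $\zeta\sim N(0,I)$, as in \citet{BK}. Let $F$ and $F_j$ be bounded functions of $x$, with $F_j$ free of the $j$th coordinate. Given $\tilde x$, apply the Efron--Stein inequality to $F$. Then apply the Gaussian Poincar\'e inequality to $\E[F\mid\tilde x]$, whose $j$th partial derivative is $K^{1/2}\E[(F-F_j)\zeta_j\mid\tilde x]$. The result is
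\[
\Var F\le(1+K^2)\sum_j\E(F-F_j)^2 .
\]
Take $F=u^TDv$, and obtain $F_j$ by deleting row $j$ and column $j$ of $D$. Then
\[
F-F_j=u_j(Dv)_j+v_j(D^Tu)_j-u_jv_jD_{jj},
\]
and \eqref{eq:loc1} follows.

For \eqref{eq:loc2} we may take $u,v$ real with $|u|_*=|v|_*=1$. Put $F=(u^Ty)(v^Ty)$. Let $x'$ be an independent copy of $x$, with expectation $\E'$, and let $x^t=tx+\sqrt{1-t^2}\,x'$. Define
\[
D_t(x)=\E'D(x^t),\qquad F_t(x)=\E'F(x^t),\qquad t_0=1-n^{-2},\qquad\tilde D=\int_0^{t_0}D_t\,\frac{dt}t .
\]
The map $D\mapsto D_t$ multiplies the $k$th Wiener chaos by $t^k$. Since $\E D=0$,
\[
\E(FD)=\E\{(F-F_{t_0})D\}+\E\,\partial\tilde D[\Sigma\nabla F].
\]
As $(1-t^k)^2\le k(1-t)$, the first term has norm at most
\[
\|F-F_{t_0}\|_2\le Cn^{-1}\|\,|\nabla F|\,\|_2\le Cn^{-1}|u||v|\le C .
\]
Put $\xi=\Sigma(u\circ h'(x))$ and $\xi'=\Sigma(v\circ g(x))$. Then $\Sigma\nabla F$ is $(v^Ty)\xi$ plus the same expression with $u$ and $v$ exchanged. By \eqref{eq:stein1},
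\begin{equation}\label{eq:twice}
\E\{(v^Ty)\,\partial\tilde D[\xi]\}=\E\,\partial^2\tilde D[\xi,\xi']+\E\,\partial\tilde D[\xi''],\qquad\xi''=\Sigma(u\circ h''(x)\circ\xi').
\end{equation}

We first bound the three vectors in the maximum norm $|\cdot|_\infty$. Each coordinate of $\xi$ and of $\xi'$ has bounded mean, because $|\Sigma u|_\infty\le1$ and $|\Sigma v|_\infty\le1$. Each has bounded gradient, because the rows of $\Sigma$ have bounded length. So $|\xi|_\infty+|\xi'|_\infty\prec1$ by (T1). Each coordinate of $\xi''$ is an odd function of $x$, hence has mean zero, and its gradient is at most $C(1+|\xi'|_\infty)$ in length. So $|\xi''|_\infty\prec1$ as well.

Next we bound the derivatives of $\tilde D$. The entry $(D_t)_{jl}$ depends only on coordinates $j$ and $l$. Define $\Omega(a)_{jl}=\sum_{k\in\{j,l\}}a_k(\Sigma^{-1}x')_k$. Integration by parts in $x'$ gives
\begin{align*}
\partial D_t[a]&=\frac t{\sqrt{1-t^2}}\,\E'\{D(x^t)\circ\Omega(a)\},\\
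\partial^2D_t[a,a']&=\frac{t^2}{1-t^2}\,\E'\Big\{D(x^t)\circ\big(\Omega(a)\circ\Omega(a')-\E'\{\Omega(a)\circ\Omega(a')\}\big)\Big\}.
\end{align*}
Entrywise multiplication by $\Omega(a)$ consists of a left and a right multiplication by a diagonal matrix, with a correction on the diagonal. It increases the spectral norm by a factor of at most $3|a|_\infty|\Sigma^{-1}x'|_\infty$. Now use the Cauchy--Schwarz inequality under $\E'$ and $\int_0^{t_0}dt/(1-t^2)\le C\log n$. We obtain
\[
\Big\|\sup_{|a|_\infty,|a'|_\infty\le1}\big(\|\partial\tilde D[a]\|+\|\partial^2\tilde D[a,a']\|\big)\Big\|_2\le C\log^2n .
\]
Hence \eqref{eq:twice} is $O_\prec(1)$, which proves \eqref{eq:loc2}.

For the remaining claims let $u\sim N(0,P)$ and $v\sim N(0,P')$ be independent of each other and of $x$. Then $|u|^2\prec\tr P$ and $|u|_*^2\prec[P]$, and likewise for $v$. The variables
\[
\tr PD,\qquad\tr(PDP'D),\qquad\tr(PD)\,y^TP'y,\qquad y^TPDP'y
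\]
are the conditional means given $x$ of
\[
u^TDu,\qquad(u^TDv)^2,\qquad(v^Ty)^2\,u^TDu,\qquad(u^Ty)(v^Ty)\,u^TDv .
\]
Apply \eqref{eq:loc1} to the first two and \eqref{eq:loc2} to the last two, and average over $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:coarse}]
Fix $0<\delta<1/100$ and an integer $p\ge4/\min(\delta,\eps)$. Put $\nu=n^\delta\sqrt\kappa$, $L=n^{2p\delta}$ and
\[
\Lambda(S')=1+\sum_{a,a'\in\cU}\big|a^T(\cG(S')-\Pi)a'/\nu\big|^{2p}.
\]
Let $\omega$ be smooth, with $\omega(t)=t$ for $t\le L$, $\omega$ constant on $[2L,\infty)$, $0\le\omega'\le1$ and $|\omega''|\le C/L$. For a deterministic symmetric $S^\circ$ write $\Lambda_v=\Lambda(S^\circ+vv^T/n)$. We claim that, uniformly in $S^\circ$,
\begin{gather}
\Lambda_0>4L\quad\text{implies}\quad\Lambda_w\ge2L\ \text{ w.h.p.},\label{eq:cl1}\\
\E\,\omega(\Lambda_y)\le(1+n^{-1})\,\E\,\omega(\Lambda_w).\label{eq:cl2}
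\end{gather}
These claims imply the lemma. By Lemma~\ref{lm:gauss}, $\E\Lambda(W)\le2$. For a sum $S'$ of $n$ terms, iterating \eqref{eq:cl2} gives $\E\,\omega(\Lambda(S'))\le C$, so $\Prob\{\Lambda(S')>L\}\le C/L$. For $n-1$ terms, \eqref{eq:cl1} then gives $\Prob\{\Lambda(S')>4L\}\le C/L$. Thus $[\cG(S')-\Pi]\le2n^{2\delta}\sqrt\kappa$ except with probability $Cn^{-2p\delta}$, where $\delta$ is arbitrarily small and $p$ arbitrarily large.

Both claims are trivial if $\Lambda_v>4L$ for every $v$. So assume that $\Lambda_v\le4L$ for some $v$, and let $\cG=\cG(S^\circ)$. This matrix differs from $\cG(S^\circ+vv^T/n)$ by a matrix of rank at most one and norm at most $C/\kappa$. By \eqref{eq:ward} and \eqref{eq:bstar},
\[
\|\cG\|_F\le n^{2/3},\qquad\beta:=(1-n^{-1}\tr Q\cG)^{-1}=b_*+o(1).
\]
Put $r=\nu\Lambda_0^{1/(2p)}$, so that $r\ge[\cG-\Pi]$. For $a,a'\in\cU$ let $u=\cG a$ and $u'=\cG a'$. By \eqref{eq:ward}, $|u|^2+|u'|^2\le Cr/\kappa$. For $v=y$ or $w$, adding $vv^T/n$ to $S^\circ$ changes $a^T\cG a'$ by
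\[
\Delta_v=\frac{(u^Tv)(u'^Tv)}{n(\beta^{-1}-Z)},\qquad Z=\frac{v^T\cG v-\tr Q\cG}n\prec n^{-1/3}.
\]
Since $|\Delta_v|\le C/\kappa$ always, we have $\Delta_v\prec r/(n\kappa)=rn^{-1/2-\eps}$. The set $\cU^2$ has $O(n^2)$ elements. By Taylor's formula and H\"older's inequality,
\begin{equation}\label{eq:Lam}
\Lambda_v=\Lambda_0+\operatorname{Re}\sum_{a,a'}c_{aa'}\Delta_v+O_\prec(\Lambda_0n^{-1-2\eps+2/p}),\qquad\sum_{a,a'}|c_{aa'}|\le Cn^{1/p}\Lambda_0/r,
\end{equation}
with deterministic $c_{aa'}$. In particular $\Lambda_v/\Lambda_0=1+o(1)$ w.h.p. This proves \eqref{eq:cl1}, and with it \eqref{eq:cl2} when $\Lambda_0>4L$.

Suppose now that $\Lambda_0\le4L$. Then $r\le1$ and $|u'|_*\le C$. Expand
\[
\Delta_v=n^{-1}(u^Tv)(u'^Tv)(\beta+\beta^2Z)+O_\prec(rn^{-7/6}).
\]
The vectors $y$ and $w$ have the same covariance. Applying \eqref{eq:stein2} to the factor $u^Ty$ gives
\[
\E\Delta_y-\E\Delta_w=\frac{\beta^2}{n^2}\,\E\big\{(y^T\cG y)\,u^TD_0u'+2(u'^Ty)\,u^TD_0\cG y\big\}+O_\prec(rn^{-7/6}).
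\]
Write $\cG=\E\,\zeta(\cG\zeta)^T$ with an independent $\zeta\sim N(0,I)$. Then $|\zeta|_*\prec1$, $|\zeta|\prec\sqrt n$ and $|\cG\zeta|_*\prec\sqrt{r/\kappa}$. By \eqref{eq:loc2}, the two expectations are $O_\prec((r/\kappa)^{3/2})$ and $O_\prec(\sqrt n\,r/\kappa)$. Therefore
\[
\E\Delta_y-\E\Delta_w\prec rn^{-1-\eps}.
\]
Combining this with \eqref{eq:Lam} and a second-order expansion of $\omega$ at $\Lambda_0$, we get
\[
\E\,\omega(\Lambda_y)-\E\,\omega(\Lambda_w)\prec\Lambda_0\,n^{-1-\eps+2/p}.
\]
Since $\omega(\Lambda_w)\ge\Lambda_0/4$ w.h.p.\ and $2/p\le\eps/2$, \eqref{eq:cl2} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:step}]
If $\Theta(H^\circ-n^{-1+\eps}I)=0$, then by monotonicity all the expectations in the lemma are at most $n^{-100}$. We may therefore assume that $G=(z-H^\circ)^{-1}$ is positive definite with $\|G\|_F\le2/\eta$.

\emph{Deterministic bounds.} Let $\cG=\cG(S^\circ)$. By \eqref{eq:ward}, $|\cG a|\lesssim n^{1/8}$ for $a\in\cU$, and $\|\cG\|_F\lesssim n^{5/8}$. We have $G=\cG+G(\cG^{-1}-G^{-1})\cG$ with $\|\cG^{-1}-G^{-1}\|\le C\kappa$. Hence
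\[
|Ga|\le C(\kappa/\eta)|\cG a|\lesssim n^{7/24},\qquad[G-\cG]\lesssim\kappa\,n^{7/24}n^{1/8}\lesssim n^{-1/12}.
\]
It follows that
\[
[G]\le C,\qquad[G^2]\lesssim n^{7/12},\qquad\bar p:=n^{-1}\tr QG=1-1/b_*+o(1)\le1-c .
\]
The same resolvent identity for $(G^{-1}+n^{-1/2})^{-1}$, whose norm is at most $\sqrt n$, gives
\begin{equation}\label{eq:trunc}
\|(G^{-1}+n^{-1/2})^{-1}\|_F\lesssim n^{5/8}.
\end{equation}
Put $P_k=\eta^{k-1}G^k$ for $k=1,2,3$. Then $\|P_k\|_F\lesssim n^{2/3}$ and
\begin{equation}\label{eq:P}
\tr P_1\le Cn,\quad[P_1]\le C;\qquad\tr P_k\lesssim n^{2/3},\quad[P_k]\lesssim n^{-1/12}\quad(k=2,3).
\end{equation}

\emph{Probabilistic bounds.} In part (i) let $v=y+e$. In part (ii) let $v=\sqrt t\,y+\sqrt{1-t}\,w$ with $t\in[0,1]$, and let $D=(D_0+D_0^T)/(2n)$. Define
\[
p_k=v^TP_kv/n,\qquad q_{kl}=v^TP_kDP_lv/n,\qquad\beta=1/(1-p_1).
\]
By \eqref{eq:HW}, outside an event of probability $2n^{-100}$ we have $\|D\|\lesssim n^{-1}$, $|Pv|\lesssim\|P\|_F$ for the finitely many matrices $P$ used below, and
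\begin{equation}\label{eq:p}
|p_1-\bar p|+p_2+p_3\lesssim n^{-1/3}.
\end{equation}
All expansions are made on this good event. Its complement contributes $O(n^{-2})$ to the expectations of $\Theta$, of its derivatives, and of the polynomials in $(v,D)$ below.

By Lemma~\ref{lm:local} and \eqref{eq:P},
\begin{equation}\label{eq:tr}
\|\tr P_1D\|_2\lesssim n^{-1/2},\qquad\|\tr P_kD\|_2\lesssim n^{-17/24}\ \ (k=2,3),\qquad\E\tr(P_2DP_1D)\lesssim n^{-13/12}.
\end{equation}
The same lemma gives, when $v$ is replaced by $y$,
\begin{equation}\label{eq:mean}
|\E(p_l\tr P_kD)|+|\E q_{kl}|\lesssim n^{-13/12}\qquad\text{for }(k,l)\ne(1,1).
\end{equation}
We also need, for all $k$ and $l$,
\begin{equation}\label{eq:q}
\|q_{kl}\|_2\lesssim n^{-17/24}.
\end{equation}
To prove this, let $J$ project onto the eigenvectors of $G$ with eigenvalue above $\sqrt n$, and write $P_k=P_k'+P_k''$ with $P_k'=JP_k$. By \eqref{eq:trunc}, $\tr J\lesssim n^{1/4}$ and $\|P_k''\|_F\lesssim n^{5/8}$. The terms of $q_{kl}$ that contain $P_k''$ or $P_l''$ are thus $\lesssim n^{5/8+2/3-2}=n^{-17/24}$. The remaining term is at most $|Jv|^2\|P_k'DP_l'\|_F/n$. By \eqref{eq:loc3},
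\[
\E\|P_k'DP_l'\|_F^2\le C\,\E\tr(G^2DG^2D)\lesssim n^{-2}[G^2]\tr G^2\lesssim n^{-1/12}.
\]
So that term is $\lesssim n^{-19/24}$ in $L^2$, and \eqref{eq:q} holds.

Finally, write $\ell(H)=\eta^2\tr(z-H)^{-2}$. On the good event $1\le\beta\le C$, and
\begin{equation}\label{eq:SM}
G_v:=(z-H_v)^{-1}=G+\frac\beta nGvv^TG\preceq\beta G,\qquad\ell(H_v)=\ell(H^\circ)+2\beta p_3+\beta^2p_2^2 .
\end{equation}

\emph{Proof of (i).} The matrix $Z=G_v^{1/2}DG_v^{1/2}$ has norm $o(1)$. So $\lambda_1(H_v+D)<z$ and $\ell(H_v+D)=\eta^2\tr\{G_v(I-Z)^{-1}\}^2$. Write $(I-Z)^{-1}=I+Z'$. Then $0\preceq Z'-Z\preceq2Z^2$ and $\tr(G_vZ')^2\le\tr(G_v^2Z'^2)\le4\tr(G_v^2Z^2)$. Hence
\[
\ell(H_v+D)=\ell(H_v)+2L_1+L_2,\qquad L_1=\eta^2\tr(G_v^3D),\qquad|L_2|\le C\eta^2\tr(G_v^3DG_vD).
\]
By \eqref{eq:SM}, $\eta^2G_v^3\preceq C\eta G_v^2\preceq C(P_2+p_2Gvv^TG/n)$. Therefore
\[
|L_2|\le C\tr(P_2DP_1D)+Cp_2\|G\|\,\|D\|^2|Gv|^2/n .
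\]
The last term is $\lesssim n^{-4/3}$, so $\E|L_2|\lesssim n^{-13/12}$ by \eqref{eq:tr}. Expanding $G_v^3$ by \eqref{eq:SM} gives
\[
L_1=\tr P_3D+\beta(2q_{13}+q_{22})+\beta^2(2p_2q_{12}+p_3q_{11})+\beta^3p_2^2q_{11}.
\]
By \eqref{eq:tr} and \eqref{eq:q}, $\E L_1^2\lesssim n^{-17/12}$. Now
\[
\Theta(H_v+D)-\Theta(H_v)=2\chi'(\ell(H_v))L_1+O(L_1^2+|L_2|).
\]
In the main term, replace $(p_1,p_2,p_3)$ by $(\bar p,0,0)$. By \eqref{eq:p}, \eqref{eq:tr} and \eqref{eq:q}, the error in $L^1$ is $\lesssim n^{-1/3-17/24}=n^{-25/24}$. What remains is
\[
2\chi'(\ell(H^\circ))\Big\{\tr P_3D+\frac{2q_{13}+q_{22}}{1-\bar p}\Big\}.
\]
The trace has mean zero. Since $\E|P_ke|^2\lesssim n^{-1}\|P_k\|_F^2\lesssim n^{1/3}$, replacing $v$ by $y$ changes $q_{kl}$ by $\lesssim n^{1/6+2/3-2}=n^{-7/6}$ in $L^1$. Now \eqref{eq:mean} proves (i).

\emph{Proof of (ii).} Let $F(v)=\Theta(H_v)$. By \eqref{eq:stein2} and Gaussian integration by parts in $w$,
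\[
\frac d{dt}\E F(v)=\frac n2\,\E\tr\{D\nabla^2F(v)\}.
\]
Near any $v$ satisfying \eqref{eq:p}, we have $F=f(p_1,p_2,p_3)$, where
\[
f(p)=\chi\Big(\ell(H^\circ)+\frac{2p_3}{1-p_1}+\frac{p_2^2}{(1-p_1)^2}\Big).
\]
The derivatives of $f$ of order at most three are bounded near $p^0=(\bar p,0,0)$. With subscripts on $f$ denoting partial derivatives,
\[
\frac n2\tr(D\nabla^2F)=\sum_kf_k(p)\tr P_kD+2\sum_{k,l}f_{kl}(p)\,q_{kl}.
\]
Expand $f_k$ to first order and $f_{kl}$ to order zero at $p^0$. By \eqref{eq:p}, \eqref{eq:tr} and \eqref{eq:q}, the errors in $L^1$ are $\lesssim n^{-2/3-1/2}$ and $\lesssim n^{-25/24}$. Since $\E D=0$, the remaining terms have expectation
\[
\sum_{k,l}f_{kl}(p^0)\big\{\E(p_l\tr P_kD)+2\E q_{kl}\big\}.
\]
The vector $w$ is centered and independent of $x$, and $\E D=0$. So each expression in braces equals $t$ times its value at $v=y$. Moreover $f_{11}(p^0)=0$, because $f(p_1,0,0)$ is constant. By \eqref{eq:mean} the sum is $\lesssim n^{-13/12}$ in absolute value. Integrating over $t\in[0,1]$ proves (ii).
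\end{proof}

\end{document}
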